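# Graph counting and lossless matrix data reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Permutation Invariant Gaussian Matrix Models (PIGMM) summarise $N\times N$ matrix data by observables labelled by graphs, with 13 parameters fixed at degrees one and two. We find the degree at which this summary stops losing information. Let $c_d$ count connected directed multigraphs with at most $d$ edges. Observables of degree at most $d$ cannot determine a generic matrix when $c_d<N^2$. We prove that they determine it up to finitely many possibilities once $c_d\ge(1+o(1))N^2$, and that one further degree determines it up to relabelling. The first threshold equals the counting bound exactly for a set of $N$ of density one, and both thresholds grow as $2\log N/\log\log N$. As an application, we extend the method of moments from the 13-parameter model to a model with $N^2+11$ parameters.

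## 1. Introduction

PIGMM [2, 3] describe matrix data whose information is unchanged by $M_{ij}\to M_{\sigma(i)\sigma(j)}$, for $\sigma\in S_N$. In the programme reviewed by Ramgoolam [1], linear and quadratic graph observables fix a Gaussian action. Cubic and quartic observables then test Gaussianity and supply features for anomaly detection [4].

That programme leaves open how much of a matrix survives the reduction, and how far the expansion in graphs must go before nothing is lost. We show that both questions are answered, asymptotically, by counting connected graphs.

## 2. From Counting to Reconstruction: Thirteen Parameters to the Whole Matrix

A *graph* is a directed multigraph, with loops allowed and no isolated vertices, taken up to isomorphism. Its observable is

$$
O_G(M)=\sum_{\phi:V(G)\to\{1,\dots,N\}}\ \prod_{(a\to b)\in G}M_{\phi(a)\phi(b)} .
$$

The $O_G$ with $d$ edges span the invariant polynomials of degree $d$, and they multiply under disjoint union. Let $c_d$ count connected graphs with between $1$ and $d$ edges. Removing products from the sequence $2,11,52,296,1724$ in [1] gives $c_1,\dots,c_5=2,10,42,209,1137$.

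Let $r(N,d)$ be the largest number of algebraically independent invariants of degree at most $d$. It is the generic rank of their Jacobian, and

$$
r(N,d)\le\min(c_d,N^2).
$$

**Theorem 1.** *Fix $\delta>0$.*

*(a) If $N$ is sufficiently large and $c_d\ge(1+\delta)N^2$, then $r(N,d)=N^2$.*

*(b) If $d$ is sufficiently large and $c_d\le N^2$, then $r(N,d)\ge(1-\delta)c_d$.*

*(c) For any $N$ and $d$, if $r(N,d)=N^2$, then the invariants of degree at most $d+1$ generate the field of all rational invariants.*

Define three thresholds:

- $d_N$ is the least $d$ with $c_d\ge N^2$.
- $\gamma_N$ is the least $d$ for which the observables of degree at most $d$ determine almost every real matrix up to finitely many possibilities.
- $\beta_N$ is the least $d$ for which they determine almost every real matrix up to relabelling.

**Corollary 2.** *For all sufficiently large $N$,*

$$
d_N\le\gamma_N\le d_N+1,\qquad \gamma_N\le\beta_N\le\gamma_N+1,\qquad d_N\sim\frac{2\log N}{\log\log N}.
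$$

*Moreover, $\gamma_N=d_N$ outside a set of integers $N$ of natural density zero.*

The earlier upper bounds known to us are at least linear in $N$. For symmetric matrices with zero diagonal, Thiéry [5] generated the invariant field in degree $\binom N2$, and Blum-Smith, Huang, Cuturi and Villar [6] developed his construction into features for machine learning. The general bound of Blum-Smith and Derksen [7] is $2D_{\rm span}+1$. It is at least of order $N$ here, because it requires $\binom{N^2+D_{\rm span}}{D_{\rm span}}\ge N!$. The graph pencil method [8] solves a related problem for generic block models, using a number of edges linear in the number of blocks.

Genericity is essential: Hordan, Derksen, Petrache and Dym [9] show that separating all symmetric matrices needs degree at least of order $N^2$. The distinction between finite and unique recovery is studied in [10, 11]. Edidin and Katz [12] compared Jacobian ranks with parameter counts numerically for other representations of $S_N$.

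## 3. Graph Observables: Theory and Practice

We split the matrix indices into a small core and a large outer set. A scaling limit selects one edge in almost every graph. In this limit, the Jacobian in the outer directions has asymptotically the moments of a complex Gaussian matrix, and hence nearly full rank. Permutation symmetry upgrades this to full rank, and explicit invariants account for the remaining directions.

All asymptotics below are for $d\to\infty$.

### 3.1 Counting graphs

Call an ordered pair of vertices a *slot*. There are $B(P,d)=\binom{P+d-1}{d}$ ways to place $d$ identical edges in $P$ slots. With automorphisms acting on vertices, put

$$
Z_d=\sum_{G\text{ with }d\text{ edges}}\frac1{|\mathrm{Aut}\,G|}=\frac1e\sum_{v\ge0}w_d(v),\qquad w_d(v)=\frac{B(v^2,d)}{v!}. \tag{1}
$$

The second equality holds because a graph with $t$ vertices has $v!/((v-t)!\,|\mathrm{Aut}\,G|)$ labelled forms on $v$ vertices, when isolated vertices are allowed.

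**Lemma 3.** *The weights $w_d(v)$ concentrate on $v=(2+o(1))d/\log d$. Also $Z_{d+1}/Z_d\sim4d/\log^2d$ and $c_d\le(1+o(1))Z_d$.*

*Proof.* The term $v=\lfloor d/\log d\rfloor$ gives $\log Z_d\ge(1-o(1))d\log d$. The terms with $v\le d^{2/3}$ total at most $e(2ed^{1/3})^d$, which is negligible. For $v\ge d^{2/3}$,

$$
\frac{w_d(v+1)}{w_d(v)}=\frac1{v+1}\prod_{i=0}^{d-1}\Big(1+\frac{2v+1}{v^2+i}\Big)=\frac{e^{(2+o(1))d/v}}{v+1}.
$$

Outside any fixed relative neighbourhood of $2d/\log d$, the weights therefore decay geometrically away from it. Since $w_{d+1}(v)=w_d(v)(v^2+d)/(d+1)$, the first two claims follow. In particular,

$$
Z_{d-j}=O\big((d/e)^{-3j/4}Z_d\big)\qquad\text{uniformly for }0\le j\le d. \tag{2}
$$

Let $a_d$ count all graphs with $d$ edges, with $a_0=1$. At most $Z_d$ of them have no nontrivial automorphism. Each of the others has an automorphism of some prime order $q$. The edges touching moved vertices form $k\ge1$ orbits of length $q$, and deleting these $j=qk$ edges leaves a graph with $d-j$ edges.

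To rebuild the original, adjoin $k$ spare fixed vertices and $2k$ spare vertex cycles of length $q$, giving at most $3d$ vertices. Each edge orbit has a representative with one end at the base point of a cycle, so there are at most $12kd$ possible orbits. We can choose $k$ of them in at most $B(12kd,k)\le(36d)^k$ ways. Using (2),

$$
a_d\le Z_d+\sum_{j=2}^dj(36d)^{j/2}a_{d-j}\le Z_d\Big(1+O(d^{-1/2})\max_{i<d}\frac{a_i}{Z_i}\Big).
$$

Thus $a_d/Z_d$ is bounded, and then at most $1+o(1)$. Finally, $c_d\le\sum_{i\le d}a_i\le(1+o(1))Z_d$. ∎

### 3.2 The marked edge of a typical graph

Call an edge $u\to w$ *bare* if $u\ne w$ and no other edge has both ends in $\{u,w\}$. Let $x$ be the number of edges between $\{u,w\}$ and the other vertices, and let $y$ count those directed away from $\{u,w\}$.

Set $s=\lfloor\sqrt{\log d}\rfloor$. A graph $G$ with $d$ edges is *good* if it has the following properties.

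- **(G1)** It has between $d/\log d$ and $3d/\log d$ vertices, and none has two loops.
- **(G2)** For every set $S$ of at most $s$ vertices, one component of $G-S$, the *giant*, contains all but at most $5s$ vertices of $G-S$.
- **(G3)** It has a bare edge $u\to w$, the *marked edge*, such that every other bare edge either has larger $x$, or is vertex-disjoint from it and has the same $x$ and larger $y$.
- **(G4)** $G-\{u,w\}$ is connected. The vertices $u,w$ have different degrees, and each has more than $6s$ neighbours outside $\{u,w\}$.

**Lemma 4.** *The number $F$ of good graphs satisfies $F\sim Z_d\sim c_d$. In particular, $c_{d+1}/c_d\sim4d/\log^2d$ and $\log c_d\sim d\log d$.*

*Proof.* Choose $v$ with probability proportional to $w_d(v)$. Choose a labelled multigraph with $d$ edges on $v$ vertices uniformly, and delete its isolated vertices. This gives $G$ with probability $1/(Z_d|\mathrm{Aut}\,G|)$. Good graphs are connected, so by Lemma 3 it suffices to show that $G$ is good with high probability.

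Condition on $v=(2+o(1))d/\log d$ and put

$$
z=d/v^2=d^{-1+o(1)},\qquad\lambda=2d/v\sim\log d.
$$

The probability that $b$ given slots are empty and a given multiset of $j$ edges is present elsewhere is

$$
\frac{B(v^2-b,d-j)}{B(v^2,d)}=\prod_{i=0}^{d-j-1}\Big(1-\frac b{v^2+i}\Big)\prod_{i=0}^{j-1}\frac{d-i}{v^2+d-1-i}. \tag{3}
$$

This is also the probability that $b$ given slots have prescribed multiplicities with sum $j$. For $j=o(d)$ it is at most $z^je^{-(1-o(1))bz}$. For $b=O(v)$ and $j=O(\log d)$ it equals $(1+o(1))z^je^{-bz}$.

Consequently, the edge totals in boundedly many disjoint groups, each with a number of slots of order $v$, have asymptotically independent Poisson probabilities. The relative error is $o(1)$, uniformly for totals $O(\log d)$.

First moments now show that, with high probability, no vertex has two loops, no two vertices are joined by three edges, and only $o(v)$ vertices are isolated. This gives (G1).

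*Small cuts.* Consider a set $S$ of $k\le s$ vertices and a disjoint set $W$ of $h\le3v/4$ non-isolated vertices, with no edge between $W$ and the complement of $W\cup S$. At least $j=\lceil h/2\rceil$ slots inside $W\cup S$ must be occupied. By (3), the expected number of such pairs is at most

$$
v^k\binom vh\binom{(h+k)^2}{j}z^j\,d^{-(1-h/v-o(1))h}
\le d^k\Big(h^{-1/2}d^{-1/2+h/v+o(1)}\Big)^h\le d^{\,k-h/5}.
$$

For the last inequality, treat $h\le v/4$ and $h>v/4$ separately. Summing over $k\le s$ and $h>5k$ gives $o(1)$.

Thus, with high probability, every union of components of $G-S$ having at most $3v/4$ vertices has at most $5|S|$ vertices. Some component must then have more than $3v/4$ vertices, since otherwise a union of components would violate this bound. The remaining components total at most $5|S|$ vertices. This proves (G2), and $S=\emptyset$ shows that $G$ is connected.

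*Light edges.* For $x=O(\log d)$, the expected number of bare edges with given $(x,y)$ is

$$
(1+o(1))\,d\,\Pr[\mathrm{Poi}(2\lambda)=x]\binom xy2^{-x}. \tag{4}
$$

The same formula holds if $y$ instead counts how many of the $x$ edges meet $u$.

Put $\mu(x)=d\Pr[\mathrm{Poi}(2\lambda)\le x]$. We use the standard tail estimate

$$
\Pr[\mathrm{Poi}(m)\le\xi m]=e^{-m(1-\xi+\xi\log\xi)+o(m)}\qquad(0<\xi<1).
$$

It gives $\mu(\lambda/4)\to0$, $\mu(\lambda/2)\ge d^{1/6}$ and $\Pr[\mathrm{Poi}(\lambda)\le\lambda/2+1]\le d^{-1/7}$.

Let $x_0$ be the least integer with $\mu:=\mu(x_0)\ge\lambda^{1/5}$. Then $\lambda/4<x_0\le\lambda/2$, and $\mu\le(1+2\lambda/x_0)\mu(x_0-1)\le9\lambda^{1/5}$. Call a bare edge *light* if $x\le x_0$. With high probability, every light edge has $x>\lambda/4$.

A neighbour $u'\notin\{u,w\}$ of a light edge $u\to w$ is *thin* if it has at most $\lambda/2+1$ edges to vertices outside $\{u,w,u'\}$. By (3), the expected number of pairs consisting of a light edge and a thin neighbour is $O(\mu\,vz\,d^{-1/7})$.

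If two light edges meet or are joined by an edge, an endpoint of the second is a thin neighbour of the first. That endpoint lies on $O(\lambda)$ edges. Such pairs therefore have expected number $O(\mu\lambda^2d^{-1/7})=o(1)$. For all other pairs of light edges, (3) factorises up to $1+o(1)$.

The number of light edges thus has mean $(1+o(1))\mu\to\infty$ and variance $o(\mu^2)$, so one exists with high probability. By (4), among light edges with $x>\lambda/4$, the expected numbers of the following configurations are all $o(1)$:

- Two edges with the same $(x,y)$ have expected number $O(\mu^2\lambda^{-1/2})+o(1)$.
- Edges whose endpoints have equal degrees have expected number $O(\mu\lambda^{-1/2})$.
- Edges with an endpoint of degree at most $\lambda/20$ have expected number $\mu e^{-\Omega(\lambda)}$.

The light edge with lexicographically least $(x,y)$ therefore satisfies (G3). Its endpoints have different degrees and more than $6s$ neighbours each. None of their neighbours is thin, so each neighbour has more than $\lambda/4>5s$ neighbours in $G-\{u,w\}$ and belongs to the giant. Since $G$ is connected, $G-\{u,w\}$ has no other component. This proves (G4). ∎

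Deleting the marked edge leaves a *template* $\Gamma$ with two *roots*, distinguished by their degrees. Reversing the marked edge preserves (G1)–(G4) and gives a non-isomorphic graph. Hence there are exactly $F/2$ templates. Put

$$
\ell=\lfloor\sqrt F\rfloor,\qquad R=\binom\ell2\sim c_d/2,
$$

and keep any $R$ templates.

### 3.3 Correlators and an almost invertible matrix

Take a *core* $C$ of $n$ indices, with diagonal entries $M_{aa}=\eta_a\in\{\pm1\}$, and a set of *outer* indices $1,\dots,\ell$. The off-diagonal entries having at least one core index are independent variables. Define

$$
P_\Gamma(i,j)=\sum_\phi\ \prod_{(a\to b)\in\Gamma}M_{\phi(a)\phi(b)}.
$$

Here $\phi$ is injective, sends the root of larger degree to $i$ and the other root to $j$, and sends all remaining vertices into $C$. This polynomial involves no outer index other than $i$ and $j$, so we are free to take $\ell>N$.

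Call the image of $\Gamma$ under such a map a *copy*. If $\Gamma$ has $t$ non-root vertices, the number of copies with root set $\{i,j\}$ is

$$
\nu_\Gamma=\frac{2\,n(n-1)\cdots(n-t+1)}{|\mathrm{Aut}\,\Gamma|}.
$$

Define two $R\times R$ matrices by

$$
\Pi^\pm_{\Gamma,\{i,j\}}=\frac{P_\Gamma(i,j)\pm P_\Gamma(j,i)}{|\mathrm{Aut}\,\Gamma|\sqrt{\nu_\Gamma}},\qquad i<j.
$$

Each entry is a sum over copies, with coefficients $\pm\nu_\Gamma^{-1/2}$.

**Proposition 5.** *If $\log n\ge\frac15d\log d$, there are signs $\eta_a$ for which both $\Pi^+$ and $\Pi^-$ have generic rank $(1-o(1))R$.*

*Proof.* Choose the signs uniformly and the variables uniformly on the unit circle, all independently. We show, for either matrix and each fixed $p$, that

$$
\mathbb E\,\mathrm{Tr}(\Pi\Pi^\dagger)^p=(\mathrm{Cat}_p+o(1))R^{p+1}, \tag{5}
$$

where $\mathrm{Cat}_p$ is the Catalan number.

Expand the trace over templates $\Gamma_1,\dots,\Gamma_p$ and root sets $\omega_1,\dots,\omega_p$, which we call the *labels*. A term contains copies $H_a$ with labels $(\Gamma_a,\omega_a)$ and conjugated copies $H'_a$ with labels $(\Gamma_{a+1},\omega_a)$, with subscripts modulo $p$. Its expectation vanishes unless each non-loop edge occurs equally often in the $H_a$ and the $H'_a$, and each loop occurs an even number of times.

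In a surviving term, every core vertex used lies in at least one copy of each kind. Call it a *junction* if it lies in three or more copies. Any other core vertex in a copy lies in exactly one further copy, its *partner*. The edges at that vertex agree in the two copies; for loops this uses (G1). Adjacent non-junction core vertices in a copy therefore have the same partner.

Let $T=O(d/\log d)$ be the total number of non-root vertices in the $2p$ copies. A term with $J$ junctions uses at most $(T-J)/2$ core vertices. There are at most $2^{2p}T^T=e^{O(d)}$ ways to orient the roots and identify vertices. The normalisation is at most $e^{O(d)}n^{-T/2}$. For fixed labels, the terms with $J$ junctions consequently have total absolute weight at most

$$
e^{O(d)}n^{-J/2}. \tag{6}
$$

*Many junctions.* The terms with $J\ge s-1$ contribute at most $R^{2p}e^{O(d)}n^{-(s-1)/2}=o(1)$, since $s\to\infty$ and $\log R=O(\log n)$.

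*Few junctions.* Suppose $J\le s-2$. Delete the roots and junctions from a copy. By (G2), the remaining giant $Q$ misses at most $6s$ non-root vertices. All its vertices have the same partner. It is a component of that partner after the same deletions, and by its size it is the giant there too. The giants thus match each $H_a$ with $H'_{\pi(a)}$, for a permutation $\pi\in S_p$.

By (G4), both roots have neighbours in $Q$, so matched copies have the same root set. Their edges touching $Q$ agree, and their other edges lie on at most $12s+2$ vertices in total. Given one template, there are therefore at most $d^{O(s^2)}=e^{O(d)}$ possibilities for the matched template.

Let $\tau$ be the cycle $a\mapsto a+1$. For a given $\pi$, the number of possible labels is at most

$$
e^{O(d)}R^{\mathrm{cyc}(\pi)+\mathrm{cyc}(\tau\pi)}.
$$

We use the standard fact that $\mathrm{cyc}(\pi)+\mathrm{cyc}(\tau\pi)\le p+1$, with equality for exactly $\mathrm{Cat}_p$ permutations [13]. By (6), the terms with $1\le J\le s-2$ contribute at most $R^{p+1}e^{O(d)}n^{-1/2}=o(R^{p+1})$.

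*No junctions.* If $J=0$, (G4) shows that $Q$ contains every non-root vertex. Matched copies are then identical, so their labels agree and their signs cancel. Fix $\pi$ and compatible labels. The total weight is the probability that $p$ independent uniform copies have disjoint core vertex sets, which is $1-O(d^2/n)$. These terms sum to

$$
(1+o(1))\sum_\pi R^{\mathrm{cyc}(\pi)+\mathrm{cyc}(\tau\pi)},
$$

which proves (5).

The Catalan moments determine the Marchenko–Pastur law on $[0,4]$, which has no atom at zero [13]. The expected spectral distribution of $\Pi\Pi^\dagger/R$ converges weakly to this law. Applying the portmanteau theorem to the closed set $\{0\}$ shows that the expected nullity is $o(R)$. Some outcome therefore has nullity $o(R)$ for both matrices. Fix its signs. The generic ranks are at least the ranks at that outcome. ∎

### 3.4 The rank of the Jacobian

Partition the $N$ matrix indices into the core $C$ and an outer set $U$. With the signs from Proposition 5, consider the affine space

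$$
\mathcal V=\{M:\ M_{aa}=\eta_a\ \text{for }a\in C,\quad M_{ij}=0\ \text{for all }i,j\in U\}.
$$

Let $\mathcal E$ be the set of positions $(i,j)$ with $i,j\in U$ and $i\ne j$.

For a good graph $G$, let $m_G$ be the sum defining $O_G$ restricted to injective maps. It is an invariant of degree $d$. At a point of $\mathcal V$, rescale

$$
M_{ia}\to\epsilon^{d+1}M_{ia},\qquad M_{ai}\to\epsilon^dM_{ai}\qquad(i\in U,\ a\in C).
$$

For $(i,j)\in\mathcal E$, a term of $\partial m_G/\partial M_{ij}$ survives only if the differentiated edge is bare. It then carries the power $\epsilon^{dx+y}$ if all other vertices map into $C$, and a higher power otherwise. Since $y<d$, (G3) says that the marked edge uniquely minimises $dx+y$.

Divide this row of the Jacobian by its leading power of $\epsilon$, and let $\epsilon\to0$. The two graphs with template $\Gamma$ give, in columns $(i,j)$ and $(j,i)$, the block

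$$
\begin{pmatrix}P_\Gamma(i,j)&P_\Gamma(j,i)\\P_\Gamma(j,i)&P_\Gamma(i,j)\end{pmatrix}.
$$

Take sums and differences of rows and of columns. At a generic point of $\mathcal V$ we obtain

$$
\mathrm{rank}\Big(\frac{\partial m_G}{\partial M_{ij}}\Big)_{G,\ (i,j)\in\mathcal E}\ \ge\ \mathrm{rank}\,\Pi_U^++\mathrm{rank}\,\Pi_U^-, \tag{7}
$$

where $\Pi_U^\pm$ are defined like $\Pi^\pm$, with columns indexed by the pairs in $U$.

**Proof of Theorem 1(b).** Take $n=\lceil c_d^{1/4}\rceil$. Since $\ell\le\sqrt{c_d}\le N$, we have $|U|\ge\ell-n$. Passing from $\Pi^\pm$ to $\Pi_U^\pm$ loses at most $n\ell=o(R)$ columns. Proposition 5 and (7) give $r(N,d)\ge(2-o(1))R\sim c_d$. ∎

**Proof of Theorem 1(a).** By monotonicity, we may take the least $d$ with $c_d\ge(1+\delta)N^2$. Lemma 4 gives $d\log d\sim2\log N$ and $\ell\ge(1+\delta)^{1/3}N$. Choose

$$
q=\lceil2\sqrt N\rceil,\qquad t=\lceil d/\log d\rceil,\qquad n=qt=N^{1/2+o(1)}.
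$$

Proposition 5 applies.

*The positions in $\mathcal E$.* We use the weak saturation argument familiar from symmetric matroids [14]. Suppose that the columns of $\Pi^+$, or of $\Pi^-$, belonging to some set of $N$ outer indices are dependent over the field of rational functions in the variables. Permutations of the outer indices are automorphisms of this field, and they permute the columns up to sign. Hence, in every set of $N$ outer indices, each column is spanned by the others.

Fix a set $S$ of $N-2$ outer indices. Applying this to $S\cup\{i,j\}$ shows that every column disjoint from $S$ is spanned by columns meeting $S$. The nullity is then at least $\binom{\ell-N+2}{2}$. This is at least a fixed positive fraction of $R$, contradicting Proposition 5.

Since $|U|\le N$, both $\Pi_U^\pm$ have independent columns. By (7), so does the Jacobian of the $m_G$ in the positions $\mathcal E$, at a generic point of $\mathcal V$.

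*The remaining positions.* We isolate individual indices with rooted graphs, as in [15]. A *block* has vertices $1,\dots,t$, the path $1\to2\to\cdots\to t$, and $h=\lceil0.3d\rceil$ further distinct edges $a\to b$ with $b\ge a+2$. The number of blocks is

$$
\binom{\binom{t-1}{2}}{h}=e^{(0.3-o(1))d\log d}=N^{0.6-o(1)}>q.
$$

Each block has a unique directed Hamiltonian path. Distinct blocks are therefore non-isomorphic, and none has a nontrivial automorphism.

Define $M^0\in\mathcal V$ as follows. Off the diagonal, the core carries the adjacency matrix of a disjoint union of $q$ distinct blocks. Assign distinct pairs $\{a_x,b_x\}\subset C$ to the indices $x\in U$, which is possible because $\binom n2\ge N$. Set $M^0_{xa_x}=M^0_{xb_x}=1$, and set all other free entries to zero.

For a core index $a$ lying in the block $K$, define the equivariant vector

$$
f_a(M)_i=\sum_{\substack{\phi:V(K)\hookrightarrow\{1,\dots,N\}\\\phi(a)=i}}\ \prod_{b\in V(K)}M_{\phi(b)\phi(b)}^2\prod_{(b\to b')\in K}M_{\phi(b)\phi(b')}.
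$$

Its degree is $k=h+3t-1=(0.3+o(1))d$. On $\mathcal V$, the diagonal factors confine $\phi$ to the core. At $M^0$, a nonzero term embeds the connected graph $K$ in a block with the same numbers of vertices and edges. It must therefore be the identity on $K$, so $f_a(M^0)$ is the $a$-th coordinate vector.

For $x\in U$, define

$$
f_x(M)_i=(1-M_{ii}^2)\,(Mf_{a_x}(M))_i\,(Mf_{b_x}(M))_i.
$$

This has degree at most $2k+4$, and $f_x(M^0)$ is the $x$-th coordinate vector.

Let $g(\xi)=\xi^3-\xi$. For each position $(x,y)\notin\mathcal E$, define an invariant by

$$
I_{xy}=\sum_{i,j}f_x(M)_i\,g(M_{ij})\,f_y(M)_j\quad(x\ne y),\qquad I_{xx}=\sum_if_x(M)_i\,g(M_{ii}).
$$

If $x\ne y$, at least one of $x,y$ lies in $C$. All these invariants thus have degree at most $3k+7<d$.

Every entry of $M^0$ is a simple root of $g$. The differential of $I_{xy}$ at $M^0$ is therefore $g'(M^0_{xy})\,dM_{xy}$, with $g'(M^0_{xy})\ne0$. So the Jacobian of the $I_{xy}$ in the positions outside $\mathcal E$ is invertible at $M^0$, and hence at a generic point of $\mathcal V$.

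When the diagonal is fixed as in $\mathcal V$, each $f_a$ with $a\in C$ is supported on $C$ and depends only on core entries. It follows that no $I_{xy}$ depends on an entry in $\mathcal E$. At a generic point of $\mathcal V$, the joint Jacobian of the $I_{xy}$ and the $m_G$ is thus block triangular, with both diagonal blocks of full column rank. Its rank is $N^2$. ∎

### 3.5 From finitely many matrices to one

**Proof of Theorem 1(c).** Let $\mathbb K_d$ be the field generated over $\mathbb C$ by the invariants of degree at most $d$. The derivation

$$
D=\sum_{i,j}M_{ij}^2\frac{\partial}{\partial M_{ij}}
$$

commutes with $S_N$ and raises degrees by one. Hence $D\mathbb K_d\subset\mathbb K_{d+1}$.

By hypothesis, any $f\in\mathbb K_{d+1}$ is algebraic over $\mathbb K_d$. Let $\Phi$ be its minimal polynomial, and let $\Phi^D$ be obtained by applying $D$ to the coefficients. Differentiating $\Phi(f)=0$ gives

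$$
Df=-\Phi^D(f)/\Phi'(f)\in\mathbb K_{d+1}.
$$

So $\mathbb K_{d+1}$ is closed under $D$. It contains every power sum of the entries, because

$$
D^{k-1}\sum_{i,j}M_{ij}=(k-1)!\sum_{i,j}M_{ij}^k.
$$

We finish with Thiéry's Galois argument [5]. The field $\mathbb K_{d+1}$ contains all symmetric functions of the $N^2$ entries, so it is the fixed field of a group of permutations of their positions. This group contains $S_N$. Any of its elements fixes $\sum_iM_{ii}$, and so permutes the diagonal by some $\sigma\in S_N$. It also fixes $\sum_{i\ne j}M_{ii}M_{ij}$ and $\sum_{i\ne j}M_{ij}M_{jj}$, which forces it to send $(i,j)$ to $(\sigma(i),\sigma(j))$. The group is exactly $S_N$. ∎

**Proof of Corollary 2.** If $r(N,d)<N^2$, the constant rank theorem places almost every real matrix in a positive-dimensional family with the same observables. If $r(N,d)=N^2$, the generic fibre is finite. Thus $\gamma_N$ is the least $d$ with $r(N,d)=N^2$, and $d_N\le\gamma_N\le\beta_N$.

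By Theorem 1(c), each of the finitely many generators of the invariant ring is a rational function of observables of degree at most $\gamma_N+1$. Wherever the denominators are nonzero, these observables determine all invariants, and hence the orbit. So $\beta_N\le\gamma_N+1$.

Lemma 4 gives the asymptotic formula for $d_N$. It also gives $c_{d_N+1}\ge2N^2$ for large $N$, so $\gamma_N\le d_N+1$ by Theorem 1(a).

Finally, fix $\delta>0$. If $N$ is large and $\gamma_N\ne d_N$, then $c_d/(1+\delta)<N^2\le c_d$ for some $d$. Since $c_{d+1}/c_d\to\infty$, these integers have upper density at most $\delta$. Let $\delta\to0$. ∎

### 3.6 Statistical applications

Consider the permutation-invariant ensemble

$$
M=A_\sigma XA_\sigma^T+Y. \tag{8}
$$

Here $X$ is an unknown real matrix, $A_\sigma$ is a uniformly random permutation matrix, and $Y$ is an independent centred PIGMM with eleven unknown couplings. The model has $N^2+11$ parameters. The 13-parameter model is the case in which $X$ is a linear combination of the identity and the all-ones matrix.

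**Corollary 6.** *For every $X$ and $N\ge4$, expectation values of degree at most four determine all eleven couplings in (8). For large $N$, the least degree whose expectation values determine almost every $X$ up to finitely many possibilities is $\gamma_N$. The least degree that determines it up to relabelling is $\beta_N$.*

*Proof.* Use the real orthonormal representation variables $S_a^{V;\alpha}$ and coupling matrices $\Lambda_V$ of [1, 3]. Fix an irreducible representation $V$ of dimension $\kappa$ and a real vector $\xi$ in its multiplicity space. The quadratic

$$
Q=\sum_{a=1}^{\kappa}\Big(\sum_\alpha\xi_\alpha S_a^{V;\alpha}\Big)^2
$$

is invariant. The noise contributes independent Gaussians of variance $\theta=\xi^T\Lambda_V^{-1}\xi$ to the $\kappa$ brackets. With $\rho=Q(X)\ge0$,

$$
\langle Q\rangle=\kappa\theta+\rho,\qquad\mathrm{Var}\,Q=2\kappa\theta^2+4\theta\rho.
$$

Therefore

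$$
\theta=\frac1\kappa\Big(\langle Q\rangle-\sqrt{\langle Q\rangle^2-\tfrac\kappa2\mathrm{Var}\,Q}\Big).
$$

Varying $\xi$ and $V$ determines every $\Lambda_V$.

Now put $\Delta=\sum\langle Y_{ij}Y_{kl}\rangle\,\partial_{ij}\partial_{kl}$. Wick's theorem gives $\langle O(M)\rangle=(e^{\Delta/2}O)(X)$ for every invariant polynomial $O$. The operator $e^{\Delta/2}$ is invertible on the invariants of degree at most $d$. For $d\ge4$, their expectation values are thus equivalent to the couplings together with their values at $X$. Corollary 2 completes the proof. ∎

### 3.7 Potential applications to particle-physics data

For square matrices of correlations between particles, Theorem 1 quantifies what a truncated feature vector retains. Observables of degree at most four carry at most $209$ independent quantities, so they lose information for every $N\ge15$. In high degree below the threshold, almost every connected graph adds an independent quantity, and the loss ends within two degrees of the counting bound.

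These are asymptotic statements about exact values. We have not made the required size of $N$ explicit, and we give no efficient or numerically stable reconstruction algorithm. We also leave open whether $\beta_N=\gamma_N$. The symmetric zero-diagonal matrices of [4] and the rectangular parton–hadron matrices proposed in [1] have their own counting bounds, and the analogous thresholds for them remain to be proved.
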